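# Universality and Band Renormalization in Odd-energy-gap Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider BCS superconductors whose gap vanishes on the Fermi surface as $|\xi|^\gamma\,\mathrm{sign}\,\xi$, for a general non-separable attraction with this behavior. We prove the universality conjectured by Dobroliubov, Langmann and Stamp. Near the critical coupling the gap, superfluid density, specific heat jump, depairing velocity and impurity pair breaking follow laws fixed by $\gamma$, up to explicit scale factors. We also solve the coupled equations for the gap and the band renormalization, which they left open. For $\gamma<1$ the renormalization changes the picture completely. A spin-exchange attraction gives no superconductivity at all, while a density-density attraction splits the Fermi surface and gives superconductivity at every coupling.

---

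Mila and Abrahams [1] drew attention to gaps that are odd in the energy $\xi$ measured from the Fermi surface, because such gaps do not feel a point-like repulsion. Dobroliubov, Langmann and Stamp (DLS) [2] worked out their properties for the separable interaction $Vs(\xi)s(\xi')$, with $s=|\xi|^\gamma\,\mathrm{sign}\,\xi$. They found a critical coupling and two classes of behavior, divided by $\gamma=1/2$. They conjectured that these findings do not depend on the form of the interaction. They also wrote down, without solving them, the equations that include the renormalization of the band.

Kuchinskii, Sadovskii and co-workers [3,4] studied other particular kernels. They showed, contrary to [2], that non-magnetic impurities break odd pairs strongly. Universality for general interactions has been established for ordinary gaps [5,6], but those arguments use the Cooper logarithm, which is absent here. Exchange terms have been included in BCS theory for short-range potentials [7]. To our knowledge both questions of DLS have remained open.

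We answer both. We first prove universality without band renormalization, including the borderline case $\gamma=1/2$, superflow and impurities. We then solve the coupled equations.

As in [2] we take a cylindrical Fermi surface and a constant density of states $N(0)$, and we set the cut-off $\Omega_c=1$. The interaction $V$ is positive when attractive, and $V(\xi,\xi')=V(-\xi,-\xi')$. An odd gap sees only the odd part of $V$, which we take to be

$$N(0)V_{\rm odd}=g\,s(\xi)\,k(|\xi|,|\xi'|)\,s(\xi'),\qquad 0<\gamma\le1. \tag{1}$$

Here $k$ is any continuous, symmetric, strictly positive function on $[0,1]^2$. The DLS model is $k=1$.

Put $x=|\xi|$, $\langle f,h\rangle=\int_0^1\bar fh\,dx$ and $(Kf)(x)=x^\gamma\int_0^1k(x,y)y^\gamma f(y)\,dy$. Integrals run over $[0,1]$ unless limits are shown. The mean-field equations for odd states are

$$\Delta=gKX,\qquad \tilde\xi=x-\lambda gKZ,\qquad (Z,X)=(\tilde\xi,\Delta)\,M, \tag{2}$$

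$$M=M_T(E)=\frac{\tanh(E/2T)}{E},\qquad E^2=\tilde\xi^2+|\Delta|^2 .$$

Here $Z=1-2n$, with $n$ the occupation number, and $X$ is twice the pair amplitude. The parameter $\lambda$ measures the band renormalization, and ordinary BCS theory has $\lambda=0$. The free energy, in units of $N(0)$, is

$$F=\int\big[-2xZ+Th(Z^2+|X|^2)\big]dx-g\langle X,KX\rangle+\lambda g\langle Z,KZ\rangle , \tag{3}$$

where $Z^2+|X|^2\le1$ and $h'(v)=2\,\mathrm{artanh}(\sqrt v)/\sqrt v$.

The function $h$ is increasing and convex, and $K$ is compact, so $F$ has a minimizer. A minimizer also minimizes the local convex functional obtained by freezing $\Delta$ and $\tilde\xi$, and therefore solves (2).

We set $\lambda=0$ until further notice. If the even part of $V$ is repulsive (negative semidefinite), the restriction to odd states costs nothing. Indeed, by convexity, replacing $Z$ and $X$ by their odd parts does not raise the free energy.

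The operator $(L\psi)(x)=\int k(x,y)y^{2\gamma-1}\psi(y)\,dy$ is compact on $C[0,1]$ and symmetric with weight $y^{2\gamma-1}$. By Jentzsch's theorem its largest eigenvalue $1/g_c$ is simple and has an eigenfunction $\varphi>0$. We normalize $\varphi(0)=1$.

For $g>g_c$, the transition temperature is the unique solution of

$$\frac1g=\sup_Y\frac{\langle Y,KY\rangle}{\int|Y|^2/M_{T_c}(x)\,dx}.$$

This is the usual linear criterion [8]. Below $T_c$ the second variation of $F$ at the normal state has a negative direction, so every minimizer is paired. Conversely, a non-zero solution obeys $g\langle X,KX\rangle=\int|X|^2/M_T(E)>\int|X|^2/M_T(x)$, which forces $T<T_c$.

We now state the universal laws. Write $\Delta=x^\gamma\psi(x)$, choose the phase so that $A=\psi(0)\ge0$, and put $t=T/T_c$ and

$$\delta=\Big(1-\frac{g_c}{g}\Big)\int\varphi^2y^{2\gamma-1}dy,\qquad c_\gamma=2\Gamma(2\gamma)(1-2^{1-2\gamma})\zeta(2\gamma),$$

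with $c_{1/2}=2\ln2$. The sign $\simeq$ means that the ratio tends to 1 as $g\downarrow g_c$. The following hold for **every** non-zero solution of (2), **uniformly** in $0\le t<1$ and $x\in[0,1]$. For all $\gamma$,

$$\psi\simeq A\varphi,\qquad c_\gamma T_c^{2\gamma}\simeq\delta . \tag{4}$$

For $\gamma<1/2$ the energy $E_A=A^{1/(1-\gamma)}$ obeys

$$E_A\simeq T_c\,f_\gamma(t), \tag{5}$$

where $f_\gamma$ does not depend on $k$. It is defined by the unique solution $A$ of

$$\Psi(A,T)\equiv\int_0^\infty y^{2\gamma}\Big[M_T(y)-M_T\big(\sqrt{y^2+A^2y^{2\gamma}}\big)\Big]dy=c_\gamma(T_c^{2\gamma}-T^{2\gamma}). \tag{6}$$

Both sides are homogeneous of degree $2\gamma$ in $(E_A,T,T_c)$. At $T=0$ the substitution $y\to(y/E_A)^{2\gamma-2}$ gives a Beta integral, and

$$f_\gamma(0)=\left[\frac{2\gamma\sqrt\pi\,c_\gamma}{\Gamma(1-p)\Gamma(p+\frac12)}\right]^{1/2\gamma},\qquad p=\frac{\gamma}{1-\gamma}. \tag{7}$$

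This tends to the BCS ratio $1.76$ as $\gamma\to0$. For $\gamma\ge1/2$ we have instead

$$A^2\simeq\frac{2\delta}{I}\,(1-t^{2\gamma}),\qquad I=\begin{cases}\int\varphi^4y^{4\gamma-3}dy,&\gamma>1/2,\\[2pt] \ln(1/\delta),&\gamma=1/2.\end{cases} \tag{8}$$

The proof starts with a reduction that also covers superflow and impurities. It is a nonlinear version of the threshold expansions of [9]. All the equations we need have the form

$$\psi(x)=g\int k(x,y)\,y^{2\gamma}M(y)\,\psi(y)\,dy,\qquad 0<M\le 1/y, \tag{9}$$

where $M$ is one of

$$M_T(E),\qquad \frac{P(E/Q)}{E},\qquad 4T\sum_{n\ge0}\frac1{(\omega_n+\nu)^2+y^2}, \tag{10}$$

or one of the first two with $E$ replaced by $y$. Here $P(z)=\frac2\pi\arcsin\min(z,1)$ and $\omega_n=(2n+1)\pi T$. The meaning of $Q$ and $\nu$ is given later. We claim that for non-zero solutions, as $g\downarrow g_c$, the parameters $T$, $Q$, $\nu$ and (in the nonlinear cases) the sup norm $\|\psi\|$ tend to zero, and that

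$$\psi\simeq\psi(0)\,\varphi,\qquad \delta\simeq\int\varphi^2D\,dy,\qquad D=y^{2\gamma-1}(1-yM)\ge0 . \tag{11}$$

To prove the first assertion, take any sequence of solutions with $g\downarrow g_c$. The three functions (10) are at most $1/2T$, $1/Q$ and $2/\pi\nu$, so (9) keeps these parameters bounded. In the nonlinear cases $|\Delta|M\le1$ bounds $\|\psi\|$. By (9), the functions $\psi/\|\psi\|$ are equicontinuous. Along a subsequence, then, the parameters converge, $\psi/\|\psi\|\to\chi$ uniformly, and $M\to M_*>0$ pointwise.

The inequality $\langle f,Kf\rangle\le g_c^{-1}\int y|f|^2$, with $f=y^\gamma M\psi$, gives in the limit

$$\int y^{2\gamma}|\chi|^2M_*(1-yM_*)\,dy\le0 .$$

Hence $yM_*=1$ wherever $\chi\ne0$. It follows that $\chi=g_cL\chi$, so $\chi\propto\varphi$, and so $yM_*=1$ everywhere. This is possible only if all the limiting parameters vanish. In particular $\int D\to0$ by dominated convergence.

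Now write (9) as $\psi=gL\psi-g\int kD\psi$, and split $\psi=a\varphi+\psi_\perp$ orthogonally with weight $y^{2\gamma-1}$. On the complement of $\varphi$, the operator $1-gL$ has a uniformly bounded inverse for $g$ near $g_c$. Thus $\|\psi_\perp\|\le C\|\psi\|\int D=o(|a|)$. The component along $\varphi$ reads $\delta a=\int\varphi D\psi$. This proves (11). Taking $M=M_{T_c}(y)$ and using $\int_0^\infty y^{2\gamma-1}(1-\tanh(y/2T))\,dy=c_\gamma T^{2\gamma}$, we obtain (4).

Equation (11) alone loses accuracy as $t\to1$, so we use an exact identity. Let $\varphi_c\simeq\varphi$ solve the linear equation at $T_c$, with $\varphi_c(0)=1$. Multiply (9) by $x^{2\gamma}M_{T_c}(x)\varphi_c(x)$, integrate, and use the symmetry of $k$. The result is

$$\int\frac{\varphi_c\psi}{A}\,y^{2\gamma}\big[M_T(y)-M_{T_c}(y)\big]dy=\int\frac{\varphi_c\psi}{A}\,G(y,|\psi|^2)\,dy, \tag{12}$$

$$G(y,b)=y^{4\gamma}\int_0^bN_T(y^2+b'y^{2\gamma})\,db',\qquad N_T(v)=4T\sum_{n\ge0}(\omega_n^2+v)^{-2}.$$

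Both the bracket and $G$ are positive. We may therefore replace $\varphi_c\psi/A$ by $\varphi^2$ with a small *relative* error. Write the bracket as $\int_T^{T_c}dT'/[2T'^2\cosh^2(y/2T')]$. For each $T'$ the $y$-integral concentrates at $y\sim T'\to0$. So the left side of (12) is $\simeq c_\gamma(T_c^{2\gamma}-T^{2\gamma})$, uniformly in $t$.

For the right side we use three properties of $N_T(v)$. It decreases in $v$. It lies between constant multiples of $(T^2+v)^{-3/2}$. It is at most $\frac12v^{-3/2}$, and is asymptotic to this bound for $v\gg T^2$. In particular $G$ is increasing and concave in $b$, and $G\le\frac12by^{4\gamma-3}$. For $\gamma>1/2$, dominated convergence now gives $IA^2/2$, which proves (8).

For $\gamma<1/2$, put $\ell=\max(T,E_A)\to0$. Then

$$cA^2\ell^{4\gamma-2}\le A^2\frac{\partial\Psi}{\partial A^2}\le\Psi\le CA^2\ell^{4\gamma-2}. \tag{13}$$

The lower bound comes from the range $\ell<y<2\ell$, and the middle one from concavity. For the upper bound, use $G\le by^{4\gamma}N_T(y^2)$ if $\ell=T$. If $\ell=E_A$, use $G\le y^{2\gamma-1}$ below $E_A$ and $G\le\frac12by^{4\gamma-3}$ above it.

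Given $\epsilon$, choose $y_0$ so that $\varphi^2$ is within $\epsilon$ of 1 on $[0,y_0]$. By concavity, this interval contributes the same to (12) and to $\Psi$, up to a factor $1+O(\epsilon)$. The range $y>y_0$ contributes $O(A^2)=o(\Psi)$ to either. Thus (6) holds with a vanishing relative error. By (13), $\partial\ln\Psi/\partial\ln A$ is bounded below, so the relative error in $A$ vanishes too. This proves (5).

For $\gamma=1/2$ we have $\ell=\max(T,A^2)$. The same bounds show that $y<R\ell$ contributes $O(A^2)$ for fixed $R$. On $y>R\ell$, $N_T$ is close to $1/2y^3$ when $R$ is large. Hence $\frac12A^2\ln(1/\ell)\simeq\delta(1-t)$, and in particular $\ell\le C\delta$. Treating $t\ge1/2$ and $t<1/2$ separately gives $\ell\ln(1/\ell)\ge c\delta$. So $\ln(1/\ell)\simeq\ln(1/\delta)$, which completes the proof of (8).

We turn to the response functions. The superfluid density is $\rho_s/\rho=1-\int_0^\infty dy/[2T\cosh^2(E/2T)]$. The integrand is monotone in $|\psi|$, and the range $y>y_0$ is exponentially small. So (4) gives, for $\gamma<1$ and uniformly in $t$,

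$$\frac{\rho_s}{\rho}=1-\int_0^\infty\frac{dz}{2\cosh^2\big(\frac12\sqrt{z^2+(E_A/T)^{2-2\gamma}z^{2\gamma}}\big)}+o(1). \tag{14}$$

For $\gamma<1/2$ this is a universal function of $t$. For $1/2\le\gamma<1$, Eq. (8) shows that $E_A(0)/T_c\to0$. The ratio is of order $T_c^{(2\gamma-1)/(1-\gamma)}$, or of order $1/\ln(1/T_c)$ at $\gamma=1/2$. The superfluid density then falls from $\rho$ to nearly zero at $T\sim E_A(0)$, far below $T_c$.

For the specific heat, let $T\uparrow T_c$ at fixed $g$. Compactness gives $\psi\to0$ and $\psi/A\to\varphi_c$. Equation (12) becomes $\beta A^2=\alpha(T_c-T)$ to leading order, where

$$\alpha=\int\frac{\varphi_c^2\,y^{2\gamma}\,dy}{2T_c^2\cosh^2(y/2T_c)},\qquad \beta=\int\varphi_c^4\,y^{4\gamma}N_{T_c}(y^2)\,dy .$$

To the same order, the quasiparticle entropy lies below the normal one by $N(0)\alpha A^2$. The jump is therefore exactly $\Delta C=N(0)T_c\alpha^2/\beta$. With $C_n\simeq2\pi^2N(0)T_c/3$, the estimates above give

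$$\frac{\Delta C}{C_n}\simeq\frac{6\gamma^2c_\gamma^2}{\pi^2}\times\begin{cases}1/d_\gamma,&\gamma<1/2,\\[2pt] 2T_c^{4\gamma-2}/I,&\gamma\ge1/2.\end{cases} \tag{15}$$

Here $d_\gamma=2\pi^{4\gamma-3}(1-2^{4\gamma-3})\zeta(3-4\gamma)\Gamma(\frac12+2\gamma)\Gamma(\frac32-2\gamma)$ comes from integrating $N_T$ term by term. DLS obtained $T_c$, and the jump for $\gamma\neq1/2$, in the case $k=1$.

We next ask how much superflow the state can carry at $T=0$. DLS treated only small velocities. As in [2], a flow $v_s$ shifts the quasiparticle energies by $Q\cos\theta$, with $Q=p_Fv_s$. States with $E<Q|\cos\theta|$ are blocked, which gives the second function in (10). For the linearized equation, (11) shows that the normal state is unstable to pairing below a value $Q_c$ with

$$q_\gamma Q_c^{2\gamma}\simeq c_\gamma T_c^{2\gamma},\qquad q_\gamma=\frac{\overline{|\cos\theta|^{2\gamma}}}{2\gamma}=\frac{\Gamma(\gamma+\frac12)}{2\gamma\sqrt\pi\,\Gamma(\gamma+1)} . \tag{16}$$

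The bar denotes the angular average. Thus $Q_c/T_c$ is universal for *all* $\gamma$.

Fix $u=Q/Q_c\in(0,1)$. A non-zero real solution exists. The right side of (9) is a compact map with bounded range, so the total Leray–Schauder degree is 1. But $\psi=0$ has index $-1$, because exactly one eigenvalue of the linearization exceeds 1. For any non-zero solution, split

$$D=y^{2\gamma}\Big(\frac1y-\frac1E\Big)+y^{2\gamma}\,\frac{1-P(E/Q)}{E}.$$

The first term is $G$ at $T=0$, evaluated above. The second is supported in $y<Q$ and is at most $y^{2\gamma-1}$, so dominated convergence applies after rescaling $y$ by $T_c$. For $\gamma<1/2$ this gives the $k$-independent condition $\int_0^\infty D\,dy\simeq c_\gamma T_c^{2\gamma}$, with $E^2=y^2+A^2y^{2\gamma}$.

For $\gamma>1/2$ we have $A^2=O(\delta)$, so $E/y\to1$ on the scale $T_c$. Hence $A^2\simeq(2\delta/I)(1-u^{2\gamma})$. Let $m(e)$ be the measure of the set $\{y:E(y)<e\}$. The mass current, including the backflow of quasiparticles, is

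$$j=\frac{2\rho}{p_F}\;\overline{|\cos\theta|\,\big[Q|\cos\theta|-m(Q|\cos\theta|)\big]} .$$

Since $E-y=|\Delta|^2/(E+y)$, we have $0\le e-m(e)\le CA^2e^{2\gamma-1}$. Also $e-m(e)\simeq\frac12A^2e^{2\gamma-1}$ at fixed $e/T_c$. Therefore

$$j\simeq\frac{4\gamma\rho\,\delta^2}{p_FIQ_c}\;u^{2\gamma-1}(1-u^{2\gamma}),\qquad\gamma>\tfrac12 . \tag{17}$$

This curve has its maximum, the depairing current, at $u^{2\gamma}=(2\gamma-1)/(4\gamma-1)$.

For non-magnetic point impurities we use the Born approximation of [3]. There the vertex correction vanishes because the gap is odd, and the linearized equation is (9) with the third function in (10). The scattering rate is $\nu=1/2\tau$. We keep $T_c$ for the clean transition temperature. Every point $(T,\nu)$ of the transition line then satisfies

$$\Big(\frac T{T_c}\Big)^{2\gamma}\zeta\Big(1-2\gamma,\frac12+\frac{\nu}{2\pi T}\Big)\simeq\zeta\Big(1-2\gamma,\frac12\Big),\qquad\gamma<\tfrac12, \tag{18}$$

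$$\Big(\frac T{T_c}\Big)^{2\gamma}+\frac{2J\nu}{\pi\delta}\simeq1,\qquad\gamma\ge\tfrac12 . \tag{19}$$

Here $\zeta(s,a)$ is the Hurwitz function, $J=\int\varphi^2y^{2\gamma-2}dy$ for $\gamma>1/2$, and $J=\ln(1/\delta)$ for $\gamma=1/2$.

To derive these, compare the Matsubara sum with its integral. This gives $0\le M_T(y)-M\le C\nu/(T^2+y^2)$, and the difference is asymptotic to $2\nu/\pi y^2$ for $y\gg\max(T,\nu)$. For $\gamma>1/2$, Eq. (19) follows from (11) by dominated convergence. For $\gamma=1/2$ it follows by splitting the integral at $R\max(T,\nu)$, as in the proof of (8).

For $\gamma<1/2$, the range $y>y_0$ contributes $O(\nu)$ and an exponentially small term, while $\int D\ge c\max(T,\nu)^{2\gamma}$. Hence $\delta\simeq\int_0^\infty D\,dy$. Write $1/y=\frac2\pi\int_0^\infty d\omega/(\omega^2+y^2)$. Cut the sum off after $n_0$ terms and this integral at $\omega=2\pi Tn_0+\nu$. Now use $\int_0^\infty y^{2\gamma}dy/(\omega^2+y^2)=\pi\omega^{2\gamma-1}/(2\cos\pi\gamma)$ and let $n_0\to\infty$. We find

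$$\int_0^\infty D\,dy=-\frac{(2\pi T)^{2\gamma}}{\cos\pi\gamma}\,\zeta\Big(1-2\gamma,\frac12+\frac{\nu}{2\pi T}\Big),$$

which proves (18).

Equation (18) reduces to the Abrikosov–Gor'kov law [10] as $\gamma\to0$. It gives the universal critical rate $\nu_c\simeq(2\gamma c_\gamma\cos\pi\gamma)^{1/2\gamma}T_c$. For $\gamma\ge1/2$ the critical rate $\nu_c\simeq\pi\delta/2J$ is much smaller than $T_c$. The proportionality $\nu_c\propto g-g_c$ was found in [3] for one kernel with $\gamma=1$.

We now restore the band renormalization. A density-density attraction has Fock energy $+\sum Vn$, which is $\lambda=1$. A spin exchange $J_{\rm ex}\,\boldsymbol\sigma\cdot\boldsymbol\sigma'$ gives the singlet attraction $V=3J_{\rm ex}$ and the Fock energy $-\sum Vn$, which is $\lambda=-1$. The equations as printed in [2] correspond to $\lambda=-1$. Mixtures of the two channels fill the interval $|\lambda|\le1$, and we treat all of it.

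Since $k>0$, replacing $X$ by $|X|$ shows that a paired minimizer has $X>0$ up to a phase. For $-1<\lambda\le1$ the converse holds: **any solution of (2) with $X>0$ is the unique minimizer of $F$, up to a phase.** The argument is in the spirit of [11]. Compare the solution with any state $(Z+U,Y)$. Bound $Th$ from below by its tangent, whose slope is $1/M$; at $T=0$ use the constraint instead. The terms linear in $U$ cancel by (2), leaving

$$F(Z+U,Y)-F(Z,X)\ge\Big[\int\frac{|Y|^2}{M}-g\langle Y,KY\rangle\Big]+\Big[\int\frac{U^2}{M}+\lambda g\langle U,KU\rangle\Big]. \tag{20}$$

Because $gKX=X/M$ and the kernel is positive, the Schur test gives $|g\langle f,Kf\rangle|\le\int|f|^2/M$, with equality only for $f\propto X$. Both brackets are therefore non-negative, and they vanish only if $U=0$ and $Y=cX$. Equality in the tangent bound then forces $|c|=1$.

For $\lambda=-1$ **there is no superconducting equilibrium state at any coupling or temperature.** Take the scalar product of $\tilde\xi=x+gKZ$ with $X$, and use $gKX=\Delta$ and $\bar X\tilde\xi=\bar\Delta Z$. Every solution then satisfies

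$$\int x\,X(x)\,dx=0, \tag{21}$$

which excludes $X>0$. For $k=1$ every non-zero solution has $X>0$ up to a phase, so the equations printed in [2] have only the solution $A=0$. The cancellation is related to the $SU(2)$ symmetry of spin exchange [12]. An exact identity also obstructs odd-frequency pairing [13].

For $-1<\lambda<0$ the best unpaired state at $T=0$ is $Z=1$, with $\tilde\xi=x+|\lambda|gK1$. The ground state is paired for $g>g_*$, and the normal state is a ground state for $g\le g_*$, where

$$\frac1{g_*}=\sup_Y\frac{\langle Y,KY\rangle-|\lambda|\int(K1)|Y|^2}{\int x|Y|^2},\qquad \frac{g_c}{1-|\lambda|}\le g_*\le\frac{1}{2(1-|\lambda|)\langle1,K1\rangle}. \tag{22}$$

For $g\le g_*$, apply (20) to the normal state, with $1/M=\tilde\xi$. Both brackets are non-negative. For $g>g_*$, take $X=\epsilon Y$ and $Z=\sqrt{1-\epsilon^2Y^2}$. This changes $F$ by $\epsilon^2[\int\tilde\xi Y^2-g\langle Y,KY\rangle]+O(\epsilon^4)$, which is negative for a suitable bounded $Y$. The two bounds in (22) follow from $\langle Y,KY\rangle\le\int(K1)|Y|^2$ and from the choice $Y=1$.

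Although a threshold survives, the critical behavior is new. Take the DLS model $k=1$, and put $\tilde\xi=x+rx^\gamma$, $w=x^{1-\gamma}+r$ and $W=\sqrt{w^2+A^2}$. For any $\lambda$, a paired solution of (2) is given by

$$\frac1g=\int\frac{x^\gamma}{W}\tanh\frac{x^\gamma W}{2T}\,dx,\qquad \frac rg=-\lambda\int\frac{x^\gamma w}{W}\tanh\frac{x^\gamma W}{2T}\,dx . \tag{23}$$

For $\gamma=1$ these give $\tilde\xi=x/(1+\lambda)$ and $A(0)^2=g^2/4-(1+\lambda)^{-2}$, so the band is merely rescaled.

For $\gamma<1$ and $-1<\lambda<0$, the threshold has $r=|\lambda|g_*/(1+\gamma)>0$, so (23) is smooth in $r$ and $A^2$. Let $m_j=\int x^\gamma w^{-j}dx$ at threshold. The leading thermal correction is

$$\vartheta=\int_0^\infty x^\gamma\Big(1-\tanh\frac{rx^\gamma}{2T}\Big)dx\propto T^{1+1/\gamma}.$$

Expanding (23) to first order and eliminating the shift of $r$ gives

$$\Big(1-\frac{rm_2}{m_1}\Big)\Big(\frac1{g_*}-\frac1g\Big)=\Big(\frac1r-\frac{|\lambda|m_2}{m_1}\Big)\vartheta+\frac12\Big(m_3-\frac{|\lambda|m_2^2}{m_1}\Big)A^2 . \tag{24}$$

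All three coefficients are positive, because $rm_2<m_1$ and $m_2^2\le m_1m_3$. The last is proportional to the Jacobian in $(r,A^2)$. The implicit function theorem therefore gives a solution obeying (24) up to $o(|g-g_*|+\vartheta)$. By (20) it is the equilibrium state as long as $A^2>0$. As $g\downarrow g_*$ it satisfies

$$\frac{A(T)^2}{A(0)^2}\to1-t^{1+1/\gamma},\qquad A(0)^2\propto g-g_*,\qquad T_c\propto(g-g_*)^{\gamma/(1+\gamma)} , \tag{25}$$

where $T_c$ is the temperature at which it ends. Nothing special happens at $\gamma=1/2$ any more.

For $0<\lambda\le1$, $\gamma<1$ and Lipschitz $k$, **the threshold disappears: the ground state is paired for every $g>0$.** Suppose that a minimizer at $T=0$ had $X=0$. Then $Z=\mathrm{sign}\,\tilde\xi$ wherever $\tilde\xi\ne0$. If $\tilde\xi$ were negative on all of $(0,1]$, we would have $Z=-1$ and $\tilde\xi=x+\lambda gK1>0$. If it were positive throughout, we would have $\tilde\xi=x-\lambda gK1$, which is negative at small $x$ because $\gamma<1$. So $\tilde\xi$ has a zero $x_0>0$, near which $|\tilde\xi|\le C|x-x_0|$.

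The variation $X=\epsilon Y$, $Z\to Z\sqrt{1-\epsilon^2Y^2}$ changes $F$ by $\epsilon^2[\int|\tilde\xi|Y^2-g\langle Y,KY\rangle]+O(\epsilon^4)$. Take $Y=1/|x-x_0|$ for $\sigma<|x-x_0|<x_0/2$, and $Y=0$ elsewhere. As $\sigma\to0$ the first term is $O(|\ln\sigma|)$, while the second is at least $c\ln^2\sigma$. The energy decreases, which is a contradiction.

Exchange has thus created new Fermi surfaces at $\xi=\pm x_0$; such splittings are known in normal Fermi liquids [14]. The odd gap does not vanish on them, and the Cooper logarithm returns. Put $\kappa=\int k(0,y)y^\gamma dy$. As $g\to0$, with $\simeq$ now referring to this limit,

$$x_0\simeq(\lambda\kappa g)^{\frac1{1-\gamma}},\qquad \ln\frac1{T_c}\simeq\ln\frac1{\Delta(x_0)|_{T=0}}\simeq\frac{1-\gamma}{2k(0,0)}\,(\lambda\kappa)^{-\frac{2\gamma}{1-\gamma}}\,g^{-\frac{1+\gamma}{1-\gamma}} . \tag{26}$$

To prove this, note that $M\le1/2T$ confines pairing to $T\le Cg$. Consider a minimizer in this range. Write $\tilde\xi=x^\gamma(x^{1-\gamma}+r(x))$, where $r(x)=-\lambda g\int k(x,y)y^\gamma Z\,dy$ is $O(g)$ in Lipschitz norm. Since $\Delta=O(g)$, we have $Z\to1$ pointwise, and so $r(0)\simeq-\lambda\kappa g$. It follows that $\tilde\xi$ has a single positive zero $x_0$, given by (26), and that

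$$\tilde\xi=x^\gamma\big(x^{1-\gamma}-x_0^{1-\gamma}\big)\big(1+O(g)\big).$$

Let $\Lambda$ be the largest eigenvalue of $\chi\mapsto g\int k\,y^{2\gamma}M\chi\,dy$, with eigenfunction $\chi>0$. In a paired minimizer $\Lambda=1$ and $\chi=\psi$. In an unpaired one, the second variation requires $\Lambda\le1$. As $k$ is positive and Lipschitz, $|\chi(x)/\chi(x')-1|\le C|x-x'|$.

Evaluate the eigenvalue equation at $x=0$. Outside the window $|y-x_0|<\epsilon x_0$ we have $M\le C_\epsilon/y$, so that region contributes $O(g)$ to $\Lambda$. Inside the window, $\tilde\xi=(1-\gamma)(y-x_0)$ and $\Delta=\Delta(x_0)$, up to factors $1+O(\epsilon)$. The standard BCS integral then gives

$$\Lambda=\frac{2g\,k(0,0)\,x_0^{2\gamma}}{1-\gamma}\,\big(1+o(1)\big)\,\ln_+\frac{x_0}{\max(T,\Delta(x_0))}+o(1). \tag{27}$$

Setting $\Lambda=1$ gives the $T=0$ gap in (26) and the upper bound on $T_c$; the term $\ln x_0$ is negligible. If $\ln(1/T)$ exceeds the value in (26) by a fixed factor, an unpaired state would have $\Lambda>1$, so the minimizer is paired. This gives the lower bound and proves (26).

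In summary, the two classes of DLS are true universality classes of the BCS equation. For $\gamma<1/2$, the gap scale, the depairing velocity and the critical scattering rate are all universal multiples of $T_c$. For $\gamma>1/2$ the kernel enters through the numbers $I$ and $J$, and the state is much more fragile than its $T_c$ suggests. At $\gamma=1/2$ these numbers become logarithms. For $\gamma<1$, however, the Fock term $\propto|\xi|^\gamma$ dominates the bare band near the Fermi surface. It then forbids pairing ($\lambda=-1$), changes the critical behavior ($-1<\lambda<0$), or removes the critical coupling ($\lambda>0$).

These conclusions have limits. They concern uniform states in static mean-field theory with exact particle-hole symmetry, and for $\lambda\neq0$ we have minimized over odd states only. An attractive even part of $V$ may favor an even gap instead. The laws (4)–(19) are asymptotic near $g_c$ and assume $\lambda=0$. The results on flow and disorder use the Doppler and Born approximations, and (25) is proved only for $k=1$. Singular kernels such as the $|\xi-\xi'|^{-2/3}$ of [1] lie outside (1), and retardation remains to be treated.
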